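# Allocating a Fixed Stock to Stores with Lost Sales: Tighter Benchmarks and Constant Optimality Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to distribute a fixed stock from warehouses to stores over $T$ periods when unmet demand is lost. Existing policies are measured against a Lagrangian relaxation. Their guarantees grow like $\sqrt T$ in general and like $\log T$ under regularity conditions. The relaxation itself can exceed the optimal profit by order $\sqrt T$. We replace it with two tighter benchmarks and obtain two policies whose optimality gaps are bounded uniformly in the horizon and the initial stocks. With zero lead times and any demand distribution, the problem reduces to online selection at a loss of at most the revenue of one newsvendor quantity per store. For one warehouse, this yields a policy computed from a one-dimensional recursion. With integer demand, arbitrary lead times and any number of warehouses, a policy that solves $O(\log T)$ linear programs has a constant gap. Neither result needs smoothness or nondegeneracy.

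**OR/MS subject classification:** Inventory/production: multi-echelon, approximations. Dynamic programming/optimal control: Markov.

## 1. Introduction

A retailer with a long supply chain often buys a season's stock at once, keeps it in a few warehouses, and ships it to stores as demand unfolds. A unit sent to a store incurs holding costs and cannot be recalled. A unit kept back may arrive too late for a customer. Jackson (1988) called this the question of "what to do until your ship comes in." The exact dynamic program tracks every store and every pipeline, so its size is exponential in the number of stores.

The standard remedy is to put a price on warehouse stock, which separates the stores. In the lost-sales model, fixed prices give a loss of order $\sqrt T$ (Miao et al. 2022). Updating the prices gives a logarithmic loss under regularity conditions on demand (Chao et al. 2025). To our knowledge, it has remained open whether a tractable policy can keep its loss bounded as the horizon grows.

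Such bounds are known in online resource allocation, where a request is seen before it is accepted and a clairvoyant benchmark is nearly attainable. That theory does not apply directly here. Stock is committed before demand is seen, and a clairvoyant who avoids all holding costs gains a constant amount in every period.

We answer the question affirmatively in two broad settings and make three contributions.

(i) **Two tighter benchmarks.** For zero lead times, we charge holding costs to the units that are sold. The resulting upper bound is an online selection problem with no store inventories. For positive lead times, a lattice argument shows that the Lagrangian bound remains valid, up to a constant, when the prices are chosen within certain intervals *after* all demand has been observed.

(ii) **A constant gap for every demand distribution.** With zero lead times, the *delayed replenishment* policy ships in each period what a selection policy accepted in the previous one. Its gap is at most $\sum_i p_i\bar y_i$, where $p_i$ is the price and $\bar y_i$ the newsvendor quantity of store $i$. With one warehouse, the policy comes from a one-dimensional recursion, however many stores there are.

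(iii) **A constant gap with lead times and many warehouses.** For integer demand, the *mode re-solving* policy combines single-store ordering rules through a linear program. Its gap is bounded independently of the horizon and the initial stocks, including on degenerate instances.

Section 2 discusses earlier work. Section 3 gives the model and the benchmarks, Section 4 states the policies and guarantees, and Section 5 proves the guarantees. Section 6 lists what remains open. The appendix contains the supporting proofs.

We write $[n]=\{1,\dots,n\}$ and $u^+=\max\{u,0\}$. The symbols $\vee$ and $\wedge$ denote coordinatewise maximum and minimum. The constant $K$ may change from line to line. It may depend on the network, costs, lead times and demand law, but never on the horizon or the initial stocks.

## 2. Related Literature

The first related stream concerns the allocation of a fixed stock. Marklund and Rosling (2012) and Nambiar et al. (2021) analyze Lagrangian policies as the number of stores grows. Miao et al. (2022) treat the multi-warehouse lost-sales model studied here, including an extension to positive lead times. They obtain losses sublinear in both the horizon and the number of stores.

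Chao et al. (2025) is the closest work. They adjust the Lagrangian policy logarithmically many times and show that its loss matches a lower bound in its dependence on $T$. Such a lower bound can only concern the benchmark or a class of policies, so it does not exclude a bounded gap to the optimum. Our constants grow with the number of stores. We therefore improve on these papers in the horizon, but not in the regime of many stores and few periods.

The second stream concerns bounded losses in online allocation (Arlotto and Gurvich 2019, Bumpensanti and Wang 2020, Vera and Banerjee 2021). From Vera and Banerjee we take the rule of playing the action with the largest weight in a fluid solution, and its justification through linear programming sensitivity. Wang and Wang (2022) obtain a constant gap in dynamic pricing although the fluid bound is loose. For allocation with a general controlled Markov state, Chen (2026) obtains $O(\sqrt T)$ regret against a fluid benchmark without nondegeneracy. Our stores are also controlled Markov chains, and their lattice structure is what permits a constant gap.

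We use several other known ideas. The supermodularity of lost-sales systems in cumulative coordinates is due to Zipkin (2008), and the comparative statics follow Topkis (1998). Bounds on the inventory position go back to Morton (1969). Charging costs to successful outcomes is the amortization used by Weber (1992) and Kleinberg et al. (2016). To evaluate the one-warehouse selection recursion, we merge sorted marginal values and count those above each cutoff, as in Arlotto et al. (2026).

## 3. Model and Benchmarks

There are $M$ warehouses, $N$ stores and $T$ periods. Warehouse $k$ starts with $W_k$ units and is never replenished. Stores and pipelines start empty. Each period $t$ proceeds as follows.

1. The retailer ships from warehouse $k$ to store $i$ at unit cost $c_{ki}\ge0$.
2. Shipments sent to store $i$ in period $t-L_i$ arrive, where $L_i\in\mathbb Z_+$ is the lead time.
3. Demand $D_{i,t}\ge0$ is served from the stock on hand. Each unit sold earns $p_i>0$, and excess demand is lost.
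4. Each unit left at store $i$ costs $h_i>0$.

The demand vectors are i.i.d. across periods with a known law, and $\mathbb P(D_{i,t}>0)>0$. Demands at different stores may be dependent. In the *divisible case*, all quantities are real. In the *integer case*, demands, stocks and shipments are integers.

A policy chooses shipments using earlier demands and independent randomization. If $Q_{ki}$ is the total shipped from $k$ to $i$, feasibility requires $\sum_iQ_{ki}\le W_k$. Let $\Pi(\pi)$ be the expected profit of policy $\pi$, and let $V^\star$ be its supremum. The *optimality gap* of $\pi$ is $V^\star-\Pi(\pi)$. Reading $p_i$ as a lost-sales penalty gives the usual cost formulation, with the same gap. Write $p_{\max}=\max_ip_i$.

We drop the store index when discussing one store. Its *plan* $X$ lists the cumulative shipments $X_t$ sent through period $t$, with $X_t=0$ for $t\le0$. Starting from $S_0=0$, its cumulative sales and its profit over $n$ periods are

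$$
S_t=\min\{S_{t-1}+D_t,\;X_{t-L}\},\qquad
F_n(X)=p(S_n-S_0)-h\sum_{t=1}^n(X_{t-L}-S_t). \tag{1}
$$

With $f(X)=\mathbb E F_T(X)$, we have

$$
\Pi(\pi)=\sum_i f_i(X_i)-\mathbb E\sum_{k,i}c_{ki}Q_{ki}. \tag{2}
$$

### 3.1. Insufficiency of the Lagrangian Benchmark

The Lagrangian benchmark $V_{\mathrm L}$ is the optimal profit when the stock constraints need only hold in expectation. It cannot certify a bounded gap for any policy, even in the simplest network.

**Example 1.** Let $M=N=1$, $L=0$, $c=0$, $p=2$ and $h=1$. Demand is Bernoulli with mean $1/2$, the horizon $T$ is even, and $W=T/2$.

**Proposition 1.** *In Example 1, $V_{\mathrm L}-V^\star\ge\sqrt{T/48}-1/2$.*

### 3.2. A Selection Benchmark

Suppose that all lead times are zero. Let $\bar F_i(z)=\mathbb P(D_{i,t}>z)$, and define

$$
\bar y_i=\inf\Big\{z\ge0:\bar F_i(z)\le\frac{h_i}{p_i+h_i}\Big\},\qquad
G_i(s)=\int_0^s\Big(p_i+h_i-\frac{h_i}{\bar F_i(z)}\Big)dz\quad(0\le s\le\bar y_i).
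$$

The function $G_i$ is concave and nondecreasing, and $G_i(s)\le p_is$. Its integrand is the price less the expected holding cost that shelf position $z$ incurs per sale. For every $y\ge0$,

$$
\mathbb E\big[p\min\{y,D\}-h(y-D)^+\big]
=\int_0^y\big((p+h)\bar F(z)-h\big)dz
\le\mathbb E\,G(\min\{y,D,\bar y\}), \tag{3}
$$

with equality when $y\le\bar y$.

In the *selection problem*, the decision maker first observes the demands of period $t$. She then chooses amounts $s_{ki,t}\ge0$ whose totals $s_{i,t}=\sum_ks_{ki,t}$ satisfy $s_{i,t}\le\min\{D_{i,t},\bar y_i\}$. The amounts are integers in the integer case. She earns

$$
\sum_iG_i(s_{i,t})-\sum_{k,i}c_{ki}s_{ki,t},
$$

and she may use at most $W_k$ units from warehouse $k$ over the horizon. Let $V_{\mathrm S}$ be the optimal expected reward. The state of this problem consists of the warehouse stocks alone.

**Lemma 1 (Validity of the selection benchmark).** *If all lead times are zero, then $V^\star\le V_{\mathrm S}$.*

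### 3.3. A Benchmark with Hindsight Prices

Now consider the integer case with arbitrary lead times. For each store, let $n_0=\lceil p/h\rceil+1$, and choose an integer $B$ with

$$
\mathbb P(D_1+\dots+D_{L+n_0}>B)\le\frac{h}{p+h}.
$$

Call a plan *capped* if its inventory position satisfies $X_t-S_{t-1}\le B$ for all $t\ge1$.

**Lemma 2 (Capped plans suffice).** *Every feasible policy can be replaced by a feasible policy with capped plans and no smaller expected profit.*

**Lemma 3 (Lattice property).** *If $X$ and $Y$ are capped plans, so are $X\vee Y$ and $X\wedge Y$. On every demand path and for every $n$,*

$$
F_n(X\vee Y)+F_n(X\wedge Y)\ge F_n(X)+F_n(Y).
$$

A capped store is a finite Markov decision process. Its state before ordering is

$$
x_t=(X_{t-1-L}-S_{t-1},\dots,X_{t-1}-S_{t-1}).
$$

The last coordinate, denoted by $|x_t|$, is the inventory position. An action is an order $q\in\{0,\dots,B-|x|\}$. Let $r(x,q)$ be the expected revenue less holding cost in the period, and let $x'$ be the next state. If stock costs $\lambda\ge0$ per unit, the average-reward optimality equation is

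$$
g(\lambda)+b_\lambda(x)=\max_q\{r(x,q)-\lambda q+\mathbb E\,b_\lambda(x')\}. \tag{4}
$$

A *rule* maps states to orders. It is *greedy at $\lambda$* if it attains the maximum in (4) in every state.

**Proposition 2 (Structure of one store).** *Equation (4) has solutions $(g(\lambda),b_\lambda)$, bounded uniformly over $\lambda\ge0$, with the following properties.*

*(a) There are rates $0=a_0<a_1<\dots<a_J$ and rewards $R_0=0,R_1,\dots,R_J$ such that*

$$
g(\lambda)=\max_j\,(R_j-\lambda a_j).
$$

*There are breakpoints $p\ge\lambda_1>\dots>\lambda_J>\lambda_{J+1}=0$ such that index $j$ attains this maximum exactly on $I_j$, where $I_0=[\lambda_1,\infty)$ and $I_j=[\lambda_{j+1},\lambda_j]$ for $j\ge1$.*

*(b) For each $j\in[J]$, there are rules $\pi_j^-$ and $\pi_j^+$, both greedy at $\lambda_j$. From every initial state, their long-run order rates are $a_{j-1}$ and $a_j$, respectively. The rule $\pi_1^-$ never orders.*

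The two rules in part (b) share one function $b_{\lambda_j}$. A store can therefore alternate between them without accumulating a loss.

The *reference plan* for index $j$ starts empty and follows $\pi_j^+$, or never orders if $j=0$. For warehouse prices $\mu\in[0,p_{\max}]^M$, the delivered price at store $i$ is

$$
\Lambda_i(\mu)=\min_k\,(c_{ki}+\mu_k).
$$

**Proposition 3 (Hindsight prices).** *Fix an index $j_i$ for each store, with reference plan $Y_i$. Let $\mu\in[0,p_{\max}]^M$ be a random vector, which may depend on the entire demand path. Suppose that $\Lambda_i(\mu)\in I_{i,j_i}$ almost surely for every $i$. Then*

$$
V^\star\le\sum_if_i(Y_i)+\mathbb E\Big[\mu\cdot W-\sum_i\Lambda_i(\mu)\,Y_{i,T}\Big]+K. \tag{5}
$$

For deterministic $\mu$, this is the usual Lagrangian bound up to a constant. Random prices can give much more. In Example 1, choosing $\mu=\mathbf 1\{Y_T>W\}$ subtracts $\mathbb E(Y_T-W)^+$, which is of order $\sqrt T$.

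## 4. Policies and Their Guarantees

### 4.1. Delayed Replenishment

Suppose that all lead times are zero. The *delayed replenishment* (DR) policy runs a selection policy on the realized demands. It ships nothing in period 1. In each period $t+1\le T$, it ships $s_{ki,t}$ units from warehouse $k$ to store $i$.

**Theorem 1 (Performance of DR).** *Suppose that all lead times are zero, in either the divisible or the integer case. If the selection policy has expected reward $v$, then DR is feasible and*

$$
\Pi(\mathrm{DR})\ge v-\sum_iG_i(\bar y_i).
$$

*In particular, with an optimal selection policy,*

$$
V^\star-\Pi(\mathrm{DR})\le V_{\mathrm S}-\Pi(\mathrm{DR})\le\sum_ip_i\bar y_i .
$$

For one warehouse, the selection problem has a scalar state and is solved by protection levels. With independent stores and integer demand, these take a number of arithmetic operations polynomial in $N$, $T$ and $\sum_i\bar y_i$. Appendix D gives the recursion and its use for divisible demand.

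**Remark 1.** DR can be run without observing lost demand. After each period, draw a demand vector from its conditional law given the stocks and the observed sales, and pass it to the selection policy. The drawn vectors have the original law and produce the observed sales.

### 4.2. Mode Re-solving

Consider the integer case with arbitrary lead times. A *mode* $(j,k)$ of store $i$ means ordering at rate $a_{ij}$ from warehouse $k$. With $\tau$ periods left and warehouse stocks $w\ge0$, define

$$
\begin{aligned}
\mathrm{LP}(\tau,w)=\max_{z\ge0}\quad&\sum_{i,j,k}(R_{ij}-c_{ki}a_{ij})\,z_{ijk}\\
\text{s.t.}\quad&\sum_{j,k}z_{ijk}=\tau\quad(i\in[N]),\\
&\sum_{i,j}a_{ij}z_{ijk}\le w_k\quad(k\in[M]).
\end{aligned}
$$

The variable $z_{ijk}$ is the number of periods that store $i$ spends in mode $(j,k)$.

**Algorithm 1 (Mode re-solving, MR).** While $\tau\ge1$ periods remain, perform the following *epoch*.

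1. Find a basic optimal solution $z$ of $\mathrm{LP}(\tau,w)$ for the current stocks $w$.
2. Give each store $i$ a mode $(j,k)$ that maximizes $z_{ijk}$.
3. Choose the store's rule.
   - In the first epoch, use $\pi_j^+$, or never order if $j=0$.
   - Later, keep the current rule if $j$ is unchanged. Use $\pi_j^+$ if $j$ has increased, and $\pi_{j+1}^-$ if $j$ has decreased.
4. For the next $\lceil\tau/(2M+2)\rceil$ periods, each store orders by its rule from its warehouse $k$. Fill orders as far as the stock allows.

**Theorem 2 (Performance of MR).** *In the integer case, for any network, lead times and demand law, there is a constant $K$ such that*

$$
V^\star-\Pi(\mathrm{MR})\le K\qquad\text{for all }T\ge1\text{ and all }W\in\mathbb Z_+^M.
$$

*The policy solves at most $1+(2M+2)\ln T$ linear programs.*

The policy uses only inventory levels, so it does not observe lost demand. Its tables $(a_{ij},R_{ij},\pi_{ij}^\pm)$ are computed once, separately for each store, and do not depend on $T$ or $W$. As in the ordinary lost-sales problem, a store's state space grows exponentially with its own lead time. The joint state space of the stores is never formed.

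## 5. Analysis of the Policies

### 5.1. Analysis of Delayed Replenishment

The proof rests on one pathwise inequality. The store sells the selected units later than the selection policy does, and the delay can only smooth its sales.

*Proof of Theorem 1.* DR ships no more from any warehouse than the selection policy uses. It is therefore feasible, and its shipping cost is no larger.

Fix a store. Let $y_t$ be its stock before demand in period $t$, and let $m_t=\min\{y_t,D_t\}$ be its sales. Then $y_1=0$ and

$$
y_{t+1}=y_t-m_t+s_t,
$$

where we also use this formula to define $y_{T+1}$. There are two cases.

- If $D_t\ge y_t$, then $(m_t,y_{t+1})=(y_t,s_t)$.
- If $D_t<y_t$, then $s_t\le D_t=m_t<y_t$. Thus $m_t$ and $y_{t+1}$ both lie in $[s_t,y_t]$, and their sum is $s_t+y_t$.

By induction, $y_t\le\bar y$ for all $t$. In both cases, concavity of $G$ gives

$$
G(m_t)+G(y_{t+1})\ge G(s_t)+G(y_t). \tag{6}
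$$

Summing over periods yields $\sum_tG(m_t)\ge\sum_tG(s_t)-G(\bar y)$.

The stock $y_t$ is chosen before $D_t$ is drawn. The equality case of (3) therefore shows that the store's expected profit is $\mathbb E\sum_tG(m_t)$. Summing over stores proves the first claim, and Lemma 1 gives the second. ∎

**Remark 2.** The argument allows independent demands whose laws change over time. Define $G_{i,t}$ from the law in period $t$, and let $\bar y_i$ be the largest newsvendor quantity of store $i$. Suppose that each $G_{i,t}$ is finite on $[0,\bar y_i]$. Then (3) and (6) still hold, and summing (6) bounds the gap by

$$
\sum_i\Big(p_i\bar y_i+\sum_{t<T}\;\max_{0\le y\le\bar y_i}\{G_{i,t}(y)-G_{i,t+1}(y)\}\Big).
$$

The gap thus stays bounded when these functions have bounded total variation over the season.

### 5.2. Analysis of Mode Re-solving

We first prove the upper bound (5). We then construct a random price vector at which MR attains that bound up to a constant.

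#### 5.2.1. The Hindsight-Price Bound

Let $\ell_\lambda(x,q)\ge0$ be the amount by which action $q$ falls short of the maximum in (4). It is bounded uniformly over $\lambda\in[0,p]$, and it vanishes for greedy actions.

**Lemma 4 (Single-store accounting).**

*(a) Consider a capped plan with states $x_t$ and orders $q_t$. Let $\theta\le T$ be a stopping time, and let $\lambda\in[0,p]$ be determined by the end of period $\theta$. Then*

$$
\Big|\mathbb E\sum_{t=\theta+1}^T\big[r(x_t,q_t)-\lambda q_t-g(\lambda)+\ell_\lambda(x_t,q_t)\big]\Big|\le K.
$$

*(b) Suppose that a store follows a rule from Proposition 2, with rate $a$, for $n\ge1$ periods. Let $\xi$ be its total order minus $na$. From any initial state, $|\mathbb E\xi|\le K$ and $\mathbb E\xi^4\le Kn^2$.*

*Proof.* By (4), the summand in (a) equals $b_\lambda(x_t)-\mathbb E[b_\lambda(x_{t+1})\mid x_t,q_t]$, with $\lambda$ held fixed. The expected sum telescopes to $\mathbb E[b_\lambda(x_{\theta+1})-b_\lambda(x_{T+1})]$, which is bounded.

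For (b), the rule $\pi$ induces a finite Markov chain with the same average order from every state. Hence the Poisson equation $\pi(x)-a=\phi(x)-\mathbb E\phi(x')$ has a solution (Puterman 1994, Section 8.2). Thus $\xi$ is a bounded term plus a martingale with $n$ bounded increments. Azuma's inequality gives the moment bound. ∎

*Proof of Proposition 3.* By Lemma 2, it suffices to consider a feasible policy with capped plans. Fix a store with plan $X$, index $j\ge1$ and reference plan $Y$. Put $\alpha=\lambda_{j+1}$ and $\beta=\lambda_j$.

Lemma 4(a) shows that every capped plan $X'$ satisfies

$$
f(X')-\lambda\,\mathbb EX'_T\le Tg(\lambda)+K,\qquad\lambda\in\{\alpha,\beta\}. \tag{7}
$$

The plan $Y$ is greedy at $\beta$, so it attains $Tg(\beta)$ up to a constant. It also attains $Tg(\alpha)$ up to a constant, because $|\mathbb EY_T-Ta_j|\le K$ and $g(\alpha)=g(\beta)+(\beta-\alpha)a_j$.

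Apply (7) to $X\vee Y$ at price $\alpha$ and to $X\wedge Y$ at price $\beta$. This gives

$$
\begin{aligned}
f(X\vee Y)&\le f(Y)+\alpha\,\mathbb E(X_T-Y_T)^++K,\\
f(X\wedge Y)&\le f(Y)-\beta\,\mathbb E(Y_T-X_T)^++K.
\end{aligned}
$$

Add these inequalities and use Lemma 3:

$$
f(X)\le f(Y)+\mathbb E\big[\alpha(X_T-Y_T)^+-\beta(Y_T-X_T)^+\big]+K.
$$

For every real $u$ and every $\lambda\in[\alpha,\beta]$, we have $\alpha u^+-\beta(-u)^+\le\lambda u$. This holds on each path, so $\lambda$ may depend on the future. Consequently,

$$
f(X)\le f(Y)+\mathbb E[\Lambda(\mu)(X_T-Y_T)]+K. \tag{8}
$$

If $j=0$, then $Y=0$, and (8) follows from Lemma 4(a) at $\lambda_1$, where $g(\lambda_1)=0$.

Finally, substitute (8) into (2) and use the pathwise inequality

$$
\sum_{k,i}(\Lambda_i(\mu)-c_{ki})Q_{ki}\le\sum_k\mu_k\sum_iQ_{ki}\le\mu\cdot W. \qquad\blacksquare
$$

#### 5.2.2. One Price Vector for the Whole Season

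We analyze a *nominal* run of MR in which every order is filled. Its warehouse stocks may become negative, in which case the linear program uses their positive parts. The nominal and actual runs coincide until the first shortage.

Number the epochs $e=0,1,\dots$. Epoch $e$ starts with $\tau_e$ periods left and stocks $w_e$, and lasts $n_e=\lceil\tau_e/(2M+2)\rceil$ periods. This schedule is deterministic and satisfies

$$
\tau_{e+1}\le\Big(1-\frac1{2M+2}\Big)\tau_e. \tag{9}
$$

The last epoch has $\tau_e=1$, and (9) gives the stated number of linear programs.

A basic solution has at most $N+M$ positive variables, and each store has at least one. Each store therefore has at most $M+1$, so its chosen mode satisfies

$$
z_{ijk}\ge\frac{\tau_e}{M+1}. \tag{10}
$$

We use the following consequence of Cook et al. (1986, Theorem 5). There is a constant $\kappa\ge1$, depending only on the constraint matrix, such that for all $w,w'\ge0$, every optimal solution of $\mathrm{LP}(\tau,w)$ is within $\ell_\infty$-distance $\kappa\|w-w'\|_1$ of an optimal solution of $\mathrm{LP}(\tau,w')$.

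Let $a_{\min}$ be the smallest positive rate $a_{ij}$, or $1$ if there is none. Set

$$
\eta=\frac{\min\{a_{\min},1/\kappa\}}{4M+4}.
$$

Let $\xi_{i,e}$ be the total order of store $i$ in epoch $e$, minus $n_e$ times the rate of its mode. Put

$$
\Xi_e=\sum_{e'\ge e}\sum_i|\xi_{i,e'}|.
$$

Call epoch $e$ *regular* if $\tau_e\ge4M+4$ and $\Xi_e\le\eta\tau_e$. Let $e^*$ be the first epoch that is not regular, and write $\tau^*=\tau_{e^*}$. We call the final $\tau^*$ periods the *endgame*. Its start is not a stopping time, and we will not treat it as one.

**Lemma 5 (The endgame is short).** *We have $\mathbb E\tau^*\le K$. No shortage occurs before the endgame.*

*Proof.* Lemma 4(b), Minkowski's inequality and (9) give

$$
(\mathbb E\,\Xi_e^4)^{1/4}\le K\sum_{e'\ge e}\sqrt{\tau_{e'}}\le K\sqrt{\tau_e}.
$$

Hence $\mathbb P(\Xi_e>\eta\tau_e)\le K/\tau_e^2$. Using (9) again,

$$
\mathbb E\tau^*\le4M+4+\sum_e\tau_e\,\mathbb P(\Xi_e>\eta\tau_e)\le4M+4+K\sum_e\frac1{\tau_e}\le K.
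$$

For the second claim, consider a regular epoch with $w_e\ge0$. Its length satisfies

$$
n_e\le\frac{\tau_e}{2M+2}+1\le\frac{3\tau_e}{4M+4}. \tag{11}
$$

Let $A_{e,k}$ be the sum of the rates of the modes that use warehouse $k$. If $A_{e,k}=0$, nothing is ordered from $k$. Otherwise $A_{e,k}\ge a_{\min}$, and the total order is at most

$$
n_eA_{e,k}+\eta\tau_e\le\frac{A_{e,k}\,\tau_e}{M+1}\le w_{e,k}.
$$

The last inequality follows from (10) and the feasibility of $z$. Induction on $e$ completes the proof. ∎

The next lemma shows that a single price vector explains all decisions before the endgame. Write $w^*=w_{e^*}$.

**Lemma 6 (Supporting prices).** *On every demand path there is $\mu\in[0,p_{\max}]^M$ with the following properties.*

*(a) If store $i$ uses mode $(j,k)$ in epoch $0$ or in an epoch $e<e^*$, then $\Lambda_i(\mu)\in I_{ij}$. If also $j\ge1$, then $\Lambda_i(\mu)=c_{ki}+\mu_k$.*

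*(b) $\mu\cdot w^*\le K\tau^*$.*

*Proof.* Let $A_e=(A_{e,k})_k$. For $e\le e^*$, define

$$
\hat w_e=w^*+\sum_{e'=e}^{e^*-1}n_{e'}A_{e'}.
$$

This is the stock that would lead to $w^*$ if all orders equaled their nominal rates. Lemma 5 gives $\hat w_e\ge0$. For $e<e^*$, we also have $\|\hat w_e-w_e\|_1\le\Xi_e\le\eta\tau_e$.

Fix $e<e^*$. By the sensitivity bound, (10) and (11), the program $\mathrm{LP}(\tau_e,\hat w_e)$ has an optimal solution in which every chosen mode has weight at least

$$
\frac{\tau_e}{M+1}-\kappa\eta\tau_e\ge\frac{3\tau_e}{4M+4}\ge n_e.
$$

Subtracting $n_e$ from each of these weights leaves a feasible solution of $\mathrm{LP}(\tau_{e+1},\hat w_{e+1})$. Let $\rho_e$ be the sum of the objective coefficients of the chosen modes. Then

$$
\mathrm{LP}(\tau_e,\hat w_e)\le n_e\rho_e+\mathrm{LP}(\tau_{e+1},\hat w_{e+1}). \tag{12}
$$

Take an optimal solution $z^*$ of $\mathrm{LP}(\tau^*,w^*)$. For every $e<e^*$, add $n_e$ to the weights of the modes chosen in epoch $e$, and call the result $z^\dagger$. This vector is feasible for $\mathrm{LP}(T,\hat w_0)$. Summing (12) shows that it is optimal.

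By Proposition 2(a), the dual of $\mathrm{LP}(T,\hat w_0)$ is

$$
\min_{\mu\ge0}\Big\{\mu\cdot\hat w_0+T\sum_ig_i(\Lambda_i(\mu))\Big\}.
$$

Each $g_i$ vanishes on $[p_i,\infty)$, so there is a minimizer $\mu\in[0,p_{\max}]^M$.

Each mode used before the endgame has positive weight in $z^\dagger$. If $e^*=0$, then $\hat w_0=W$, and the modes of epoch $0$ have positive weight in the optimal solution computed by the policy. Complementary slackness therefore gives, for every mode in part (a),

$$
g_i(\Lambda_i(\mu))=R_{ij}-(c_{ki}+\mu_k)a_{ij}\le R_{ij}-\Lambda_i(\mu)a_{ij}\le g_i(\Lambda_i(\mu)).
$$

Both inequalities are equalities, which proves (a).

If $\mu_k>0$, then $z^\dagger$ exhausts $\hat w_{0,k}$, so $z^*$ exhausts $w^*_k$. Hence $w_k^*\le\tau^*\sum_i\max_ja_{ij}$, which proves (b). ∎

There are countably many demand paths, so choosing one such $\mu$ for each path defines a random vector.

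#### 5.2.3. Comparison with the Reference Plans

Let $j_i$ be the index of store $i$ in epoch $0$, and let $Y_i$ be its reference plan. These indices are deterministic. Let $Z_i$ be the store's plan in the nominal run.

The prices of Lemma 6 depend on the future, so Lemma 4(a) cannot be applied to them directly. However, a store follows its reference plan until its index first changes. Unless the endgame has begun, that change reveals the store's price.

**Lemma 7 (Store profits).** *For each store,*

$$
f(Z)\ge f(Y)+\mathbb E[\Lambda(\mu)(Z_T-Y_T)]-K.
$$

*Proof.* Let $j$ be the initial index. Let $\theta$ be the number of periods that elapse before the index first changes, with $\theta=T$ if it never does. Define

$$
\lambda^\circ=
\begin{cases}
\lambda_j,&\text{if the first change is a decrease},\\
\lambda_{j+1},&\text{otherwise}.
\end{cases}
$$

Then $\theta$ is a stopping time, and $\lambda^\circ$ is determined by the end of period $\theta$. The plans $Y$ and $Z$ agree through that period.

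Suppose first that $\theta<T-\tau^*$. By Lemma 6(a), the price $\Lambda(\mu)$ lies in $I_j$ and in the interval of the new index. The two intervals must be adjacent, and $\Lambda(\mu)$ is their common endpoint $\lambda^\circ$. No third interval contains this point, so only these two indices are used before the endgame. By step 3 of Algorithm 1, every rule used between period $\theta+1$ and the endgame is greedy at $\lambda^\circ$.

If instead $\theta\ge T-\tau^*$, at most $\tau^*$ periods follow period $\theta$. Orders are bounded by $B$, so $|Z_T-Y_T|\le B\tau^*$.

In both cases, with $x_t$ and $q_t$ the states and orders of $Z$,

$$
\sum_{t>\theta}\ell_{\lambda^\circ}(x_t,q_t)\le K\tau^*,
\qquad
\big|(\Lambda(\mu)-\lambda^\circ)(Z_T-Y_T)\big|\le K\tau^*. \tag{13}
$$

Apply Lemma 4(a) to $Z$ and to $Y$, with the same $\theta$ and $\lambda^\circ$, and subtract. The terms in $g(\lambda^\circ)$ cancel, and the shortfalls of $Y$ are nonnegative. The first bound in (13) gives

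$$
f(Z)-f(Y)\ge\mathbb E[\lambda^\circ(Z_T-Y_T)]-K-K\,\mathbb E\tau^*.
$$

The second bound in (13) and Lemma 5 finish the proof. ∎

*Proof of Theorem 2.* Let $Q_{ki}$ be the total shipments in the nominal run. By Lemma 6(a), every unit shipped from $k$ to $i$ before the endgame satisfies $\Lambda_i(\mu)-c_{ki}=\mu_k$. At most $K\tau^*$ units are shipped afterward. Lemma 6(b) then gives

$$
\sum_{k,i}(\Lambda_i(\mu)-c_{ki})Q_{ki}\ge\mu\cdot(W-w^*)-K\tau^*\ge\mu\cdot W-K\tau^*.
$$

Combine this with (2) and Lemmas 5 and 7. The expected profit of the nominal run is at least

$$
\sum_if_i(Y_i)+\mathbb E\Big[\mu\cdot W-\sum_i\Lambda_i(\mu)Y_{i,T}\Big]-K.
$$

By Lemma 6(a), the vector $\mu$ satisfies the hypothesis of Proposition 3. The last expression is therefore at least $V^\star-K$.

The actual and nominal runs agree before the endgame. Both are capped, so their profits differ by at most $K$ in each remaining period. One more application of Lemma 5 proves the theorem. ∎

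## 6. Conclusion

The growth with the horizon in earlier guarantees for this problem can be removed. With zero lead times, charging holding costs to sales reduces the problem to online selection for every demand distribution. With lead times and integer demand, supermodularity validates a Lagrangian bound with hindsight prices, and a re-solving policy attains it up to a constant.

Three questions remain open. Our results do not cover divisible demand with positive lead times. For divisible demand and zero lead times, Theorem 1 uses an $M$-dimensional recursion, and we do not know whether a constant gap can be reached in time polynomial in $M$. Finally, we have not optimized the constant in Theorem 2, and we do not have a gap that is both independent of $T$ and sublinear in $N$.

## Appendix A. Proofs of Lemma 1 and Proposition 1

*Proof of Lemma 1.* Fix a feasible policy. Label stock by its warehouse of origin, and sell it in order of arrival, breaking ties by warehouse index. In each period, consider the first $\bar y_i$ units sold at store $i$, or all of them if fewer are sold. Let $s_{ki,t}$ be the amount of these that came from warehouse $k$.

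These amounts depend only on demands through period $t$ and on the policy's randomization. They form a feasible selection policy. By (3), the expected profit of store $i$ in period $t$ is at most $\mathbb EG_i(s_{i,t})$. The actual shipping cost is at least $\sum_{k,i,t}c_{ki}s_{ki,t}$. The policy's expected profit is therefore at most $V_{\mathrm S}$. ∎

*Proof of Proposition 1.* Raise the store's stock to one unit in each of the periods $1,\dots,T-1$, and ship nothing in period $T$. Expected shipments equal $1+(T-2)/2=W$. Each of the first $T-1$ periods has expected profit $1/2$, and the last has nonnegative expected profit. Thus $V_{\mathrm L}\ge(T-1)/2$.

Here $\bar y=1$ and $G(s)=s$. Let $\zeta=\sum_t(2D_t-1)$. Lemma 1 and the symmetry of $\zeta$ give

$$
V^\star\le\mathbb E\min\Big\{\frac T2,\sum_tD_t\Big\}=\frac T2-\frac14\mathbb E|\zeta|.
$$

Since $\mathbb E\zeta^2=T$ and $\mathbb E\zeta^4\le3T^2$, Hölder's inequality gives $\mathbb E|\zeta|\ge\sqrt{T/3}$. ∎

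## Appendix B. Proofs of Lemmas 2 and 3

We first record the effect of removing one unit from the shipment of period $t$, keeping all other shipments fixed. Let $\sigma$ be the first period, from $t+L$ on, in which the original plan ends with no stock on hand. Set $\sigma=\infty$ if there is no such period within the horizon.

From period $t+L$ until just before $\sigma$, the modified plan makes the same sales and holds one unit fewer. In period $\sigma$ it sells one unit fewer. From then on, the two plans have the same stock on hand. In particular, removing a unit lowers the store's profit by at most $p$.

*Proof of Lemma 2.* Regard the policy's shipments as functions of past demands and its random seed. Fix a store, and let $t$ be the first period in which the event $\{X_t-S_{t-1}>B\}$ has positive probability. On this event the period-$t$ shipment is positive, because the earlier positions were capped. Remove one unit from that shipment on this event. The modified policy is feasible and has no larger shipping cost.

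If $t+L>T$, the store's profit is unchanged. Otherwise, condition on the history before period $t$. When $\sigma$ is finite,

$$
S_\sigma=X_{\sigma-L}\ge X_t>S_{t-1}+B,
$$

so $D_t+\dots+D_\sigma>B$. By the choice of $B$, the event $\{\sigma<t+L+n_0\}$ has probability at most $h/(p+h)$. On it, the loss is at most $p$.

On its complement, the gain is at least $h$. This is immediate if $\sigma=\infty$, and it follows from $hn_0-p\ge h$ otherwise. The expected change in profit is therefore nonnegative.

Shipments are bounded by $\sum_kW_k$, so finitely many such modifications make all plans capped. ∎

*Proof of Lemma 3.* For use in Appendix C, we allow arbitrary deterministic initial data $S_0\le X_{-L}\le\dots\le X_0$. The operations $\vee$ and $\wedge$ also act on these data. Unrolling (1) gives

$$
S_t=\min\Big\{S_0+\sum_{v=1}^tD_v,\;\min_{1\le u\le t}\Big(X_{u-L}+\sum_{v=u+1}^tD_v\Big)\Big\}.
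$$

Hence

$$
S_t(X\wedge Y)=S_t(X)\wedge S_t(Y),\qquad S_t(X\vee Y)\ge S_t(X)\vee S_t(Y).
$$

The profit $F_n$ is a nonnegative combination of $S_1,\dots,S_n$ plus a linear function of $S_0$ and $X$. This proves the inequality.

The same two relations bound the inventory position of either new plan by the larger of the two original positions. Both new plans are also nondecreasing and nonanticipative. ∎

## Appendix C. Proof of Proposition 2

**Step 1: Relative values are Lipschitz in the price.** Let $V^\gamma_\lambda(x)$ be the optimal value of the capped store with discount factor $\gamma<1$ and unit cost $\lambda$. Equivalently, the horizon $n$ is independent of demand, with $\mathbb P(n\ge t)=\gamma^{t-1}$.

For initial data $\iota=(S_0,X_{-L},\dots,X_0)$ representing state $x$, define

$$
H_\lambda(\iota)=\max_X\mathbb E[F_n(X)-\lambda X_n]=V^\gamma_\lambda(x)-\lambda X_0,
$$

where the maximum is over capped plans with those initial data.

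Let $\iota\le\iota'$ and $\lambda\le\lambda'$. Take $X$ optimal for $(\iota,\lambda)$ and $X'$ optimal for $(\iota',\lambda')$. Then $X\vee X'$ has initial data $\iota'$, and $X\wedge X'$ has initial data $\iota$. Moreover,

$$
\lambda(X_n\vee X'_n)+\lambda'(X_n\wedge X'_n)\le\lambda X_n+\lambda'X'_n.
$$

Lemma 3 now gives $H_\lambda(\iota')+H_{\lambda'}(\iota)\ge H_\lambda(\iota)+H_{\lambda'}(\iota')$. Thus $H_\lambda(\iota')-H_\lambda(\iota)$ is nonincreasing in $\lambda$.

Apply this to the two comparisons in

$$
(0,\dots,0)\le(0,x)\le(|x|,\dots,|x|).
$$

The first and last vectors both represent the empty state. For $b^\gamma_\lambda(x)=V^\gamma_\lambda(x)-V^\gamma_\lambda(0)$, we find that $b^\gamma_\lambda(x)$ is nondecreasing in $\lambda$ and $b^\gamma_\lambda(x)-\lambda|x|$ is nonincreasing. In particular, $b^\gamma_\lambda(x)$ is $B$-Lipschitz in $\lambda$.

**Step 2: The optimality equation.** By the removal argument in Appendix B, never ordering is optimal when $\lambda\ge p$. Without orders, the store empties in finite expected time. For $\lambda\ge p$, the values $b^\gamma_\lambda(x)$ are therefore uniformly bounded. As $\gamma\uparrow1$, they converge to the expected total profit $b^\infty(x)$ from never ordering.

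By Step 1, the functions $b^\gamma_\lambda(x)$ are uniformly bounded and equi-Lipschitz in $\lambda\ge0$. So are the functions $(1-\gamma)V^\gamma_\lambda(0)$. All are constant for $\lambda\ge p$.

By the Arzelà–Ascoli theorem, they converge uniformly along a sequence $\gamma\uparrow1$ to continuous limits $b_\lambda(x)$ and $g(\lambda)$. Passing to the limit in the discounted Bellman equation gives (4). Also, $b_\lambda(0)=0$ and $b_\lambda\le b^\infty$ for all $\lambda$, and $g=0$ on $[p,\infty)$.

**Step 3: Rates and rules.** For a rule $\pi$ and initial state $x$, let $R^\pi(x)$ and $a^\pi(x)$ be the long-run average profit and order. Iterating (4) gives

$$
R^\pi(x)-\lambda a^\pi(x)\le g(\lambda)\qquad(\lambda\ge0), \tag{14}
$$

with equality if $\pi$ is greedy at $\lambda$. There are finitely many rules. Hence $g$ is a maximum of finitely many nonincreasing affine functions, and it vanishes on $[p,\infty)$. Listing its linear pieces proves (a).

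Suppose that $\pi$ is greedy at an interior point of $I_j$. For each $x$, the affine function in (14) touches $g$ from below at that point. It must coincide with $R_j-\lambda a_j$, so $a^\pi(x)=a_j$ for every $x$.

Let $\lambda$ increase to $\lambda_j$ through the interior of $I_j$. Some rule is greedy along a subsequence, and by continuity it is greedy at $\lambda_j$. Call it $\pi_j^+$. Letting $\lambda$ decrease to $\lambda_j$ through $I_{j-1}$ gives $\pi_j^-$.

It remains to show that $\pi_1^-$ can be taken never to order. Since $g(\lambda_1)=0$, equation (4) gives

$$
b_{\lambda_1}(x)\ge r(x,0)+\mathbb E\,b_{\lambda_1}(x').
$$

Iterating until the store is empty gives $b_{\lambda_1}\ge b^\infty$. Step 2 gave the reverse inequality. Thus $b_{\lambda_1}=b^\infty$, and never ordering is greedy at $\lambda_1$. ∎

The tables can be computed by standard methods. By the Laurent expansion for finite decision processes, $b_\lambda$ is the optimal bias normalized at the empty state (Puterman 1994, Chapters 8 and 10). By (14), every rule that is greedy at $\lambda_j$ has order rate in $[a_{j-1},a_j]$. The rules $\pi_j^\pm$ are therefore found by maximizing and minimizing the average order over greedy actions.

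## Appendix D. Protection Levels for One Warehouse

Let $M=1$, and consider the integer case with zero lead times. For $z\in[\bar y_i]$, the $z$th unit of demand at store $i$ has net value

$$
v_{iz}=p_i+h_i-\frac{h_i}{\mathbb P(D_{i,t}\ge z)}-c_{1i}.
$$

These values are nonincreasing in $z$.

Let $\nu_t(w)$ be the marginal value of the $w$th warehouse unit at the start of period $t$ in the selection problem, with $\nu_{T+1}\equiv0$. Suppose that $\nu_{t+1}$ is nonnegative and nonincreasing. Given the period's demands, an optimal decision with $w$ units takes the $w$ largest entries from two lists: the realized values $v_{iz}$, and the marginals $\nu_{t+1}(1),\nu_{t+1}(2),\dots$.

Thus $\nu_t(w)$ is the expected $w$th largest entry of the merged list. It is again nonnegative and nonincreasing in $w$. Counting the entries above each cutoff gives

$$
\nu_t(w)=\int_0^{p_{\max}}\mathbb P\Big(\sum_i\min\{D_{i,t},\#\{z:v_{iz}>v\}\}+\#\{u:\nu_{t+1}(u)>v\}\ge w\Big)dv.
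$$

The optimal policy examines the period's demand units in decreasing order of value. It accepts a unit if its current stock $w$ is positive and the unit's value exceeds $\nu_{t+1}(w)$.

Write $Y=\sum_i\bar y_i$. Only stocks $w\le TY$ have positive marginal value, and the integrand has $O(TY)$ steps. For independent stores, the sum inside the probability has at most $Y+1$ different laws as $v$ varies, each obtained by convolution. This gives the polynomial operation count stated in Section 4.1.

In the divisible case, rounding all selections down to multiples of $\delta$ loses at most $p_{\max}NT\delta$. The same recursion on a grid of mesh $\delta=1/T$, using the increments of $G_i$, therefore adds at most $Np_{\max}$ to the gap in Theorem 1.

## References

Arlotto A, Gurvich I (2019) Uniformly bounded regret in the multisecretary problem. *Stochastic Systems* 9(3):231–260.

Arlotto A, Liang Y, Liu M, Wei Y (2026) Online selection with disappearing types: Protection levels and constant optimality gaps. arXiv preprint.

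Bumpensanti P, Wang H (2020) A re-solving heuristic with uniformly bounded loss for network revenue management. *Management Science* 66(7):2993–3009.

Chao X, Jasin S, Miao S (2025) Adaptive Lagrangian policies for a multiwarehouse, multistore inventory system with lost sales. *Operations Research* 73(3):1615–1636.

Chen Z (2026) Online resource allocation with an endogenous Markov state: Fewer LP solves earn more. arXiv:2610.09577.

Cook W, Gerards AMH, Schrijver A, Tardos É (1986) Sensitivity theorems in integer linear programming. *Mathematical Programming* 34:251–264.

Jackson PL (1988) Stock allocation in a two-echelon distribution system or "what to do until your ship comes in." *Management Science* 34(7):880–895.

Kleinberg R, Waggoner B, Weyl EG (2016) Descending price optimally coordinates search. *Proceedings of the ACM Conference on Economics and Computation*.

Marklund J, Rosling K (2012) Lower bounds and heuristics for supply chain stock allocation. *Operations Research* 60(1):92–105.

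Miao S, Jasin S, Chao X (2022) Asymptotically optimal Lagrangian policies for multi-warehouse, multi-store systems with lost sales. *Operations Research* 70(1):141–159.

Morton TE (1969) Bounds on the solution of the lagged optimal inventory equation with no demand backlogging and proportional costs. *SIAM Review* 11(4):572–596.

Nambiar M, Simchi-Levi D, Wang H (2021) Dynamic inventory allocation with demand learning for seasonal goods. *Production and Operations Management* 30(3):750–765.

Puterman ML (1994) *Markov Decision Processes: Discrete Stochastic Dynamic Programming* (Wiley).

Topkis DM (1998) *Supermodularity and Complementarity* (Princeton University Press).

Vera A, Banerjee S (2021) The Bayesian prophet: A low-regret framework for online decision making. *Management Science* 67(3):1368–1391.

Wang Y, Wang H (2022) Constant regret resolving heuristics for price-based revenue management. *Operations Research* 70(6):3538–3557.

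Weber R (1992) On the Gittins index for multiarmed bandits. *Annals of Applied Probability* 2(4):1024–1033.

Zipkin P (2008) On the structure of lost-sales inventory models. *Operations Research* 56(4):937–944.
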